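# Universality of the Phase Transition of Orthogonal Least Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze orthogonal least squares (OLS), also known as forward stepwise regression, when the sparsity $K$, the number of samples $m$ and the dimension $n$ grow in proportion. The sampling matrix has i.i.d. sub-Gaussian entries and the signal takes values in a finite alphabet. We prove that the residual power and the numbers of right and wrong selections follow deterministic curves that do not depend on the law of the entries. In the noiseless case this gives the exact number of iterations needed for recovery, which is the same for Bernoulli and Gaussian matrices. For small $K/n$, the transition occurs at $m\sim2\Lambda K\log(n/K)$, where $\Lambda\le1$ is an explicit function of the amplitudes. The results also hold for orthogonal matching pursuit (OMP).

## I. Introduction

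The OLS algorithm [2] estimates a $K$-sparse vector $\mathbf x\in\mathbb R^n$ with support $T$ from the samples
$$y=A\mathbf x+\sigma w,\qquad A\in\mathbb R^{m\times n}.\tag{1}$$
It selects one column at a time, as described in Table I. There $P_S^\perp$ projects onto the orthogonal complement of the columns indexed by $S$. OMP differs only in selecting the index that maximizes $|\langle A_i,r^k\rangle|$.

**Table I. The OLS algorithm** (ties go to the smallest index)

| Step | Operation |
|---|---|
| Initialize | $k=0$, $T^0=\emptyset$, $r^0=y$ |
| Identify | $t^{k+1}=\arg\min_i\lVert P^\perp_{T^k\cup\{i\}}y\rVert$ |
| Augment | $T^{k+1}=T^k\cup\{t^{k+1}\}$ |
| Estimate | $\mathbf x^{k+1}$ is the least squares fit on $T^{k+1}$ |
| Update | $r^{k+1}=y-A\mathbf x^{k+1}$; increase $k$ and repeat while $r^k\ne0$ |

Wen, Wang and Zhang [1] proved that, for unit-norm columns, OLS recovers $\mathbf x$ in $K$ iterations if the restricted isometry constant satisfies $\delta_{K+1}<1/\sqrt{K+1}$. The optimal constant was found in [3]. Random matrices need on the order of $K^2$ rows to meet such conditions. With $O(K)$ iterations, $O(K\log(n/K))$ rows suffice [4], [5], but these bounds do not locate the point of failure. The trade-off between samples and iterations is posed as a problem at the end of [1].

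In experiments, OLS breaks down abruptly as $K/m$ grows [6]. Donoho and Tanner [7] give this as the first example in their study of universal phase transitions. For $\ell_1$ minimization, the Gaussian transition is known [8], and its universality was proved in [9], [10]. We know of no universality theorem for a greedy method run for a linear number of iterations. We prove one under the following assumption.

**Assumption 1.** The entries of $\sqrt nA$ are i.i.d. copies of a fixed sub-Gaussian variable $\xi$ with mean zero and variance one. The noise $w$ is independent of $A$ and has i.i.d. entries with a law of the same kind. The ratio $m/n$ tends to $\alpha\in(0,1)$. The signal is deterministic with entries in a fixed finite set $\mathcal X$, and the fraction of entries equal to $a\in\mathcal X$ tends to $\pi_a>0$. For $X$ with law $\pi$, we have $EX^2+\sigma^2>0$.

Put $s_0=1/(\alpha(EX^2+\sigma^2))$, and let $B$ be a standard Brownian motion independent of $X$. Given a continuous $\beta:(s_0,\infty)\to(0,\infty)$ and a locally Lipschitz $H:[s_0,\infty)\to\mathbb R$, define
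$$Y_s=B_s+H(s)X,\qquad \tau=\inf\{s>s_0:|Y_s|\ge\beta(s)\},\qquad F(s)=P(\tau\le s).$$
Consider the equations
$$F(s)=\int_{s_0}^s\frac{\alpha-F(t)}{\beta(t)^2}\,dt,\tag{2}$$
$$E[XY_s;\tau>s]+\sigma^2H(s)=1.\tag{3}$$
Here $s$ represents the inverse residual power, $Y_s$ the rescaled correlation of a column with the residual, and $\beta(s)$ the level at which a column is selected. The law of $\xi$ does not appear.

**Theorem 1.** *Equations (2) and (3) have exactly one solution $(\beta,H)$. Under Assumption 1, for each $s>s_0$ and $k=\lfloor nF(s)\rfloor$, both OLS and OMP satisfy*
$$\frac{\|r^k\|^2}{n}\to\frac1s,\qquad \frac{|\{i\in T^k:x_i=a\}|}{n}\to P(X=a,\tau\le s)\quad(a\in\mathcal X)$$
*in probability.*

Exact recovery is governed by two numbers,
$$\kappa=F(\infty)\le\alpha,\qquad \nu=P(X\ne0,\tau=\infty).$$

**Theorem 2.** *Let $\sigma=0$, and let $N$ be the number of iterations until the residual vanishes. Under Assumption 1, both algorithms satisfy*
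$$N/n\to\kappa,\qquad |T\setminus T^N|/n\to\nu$$
*in probability. If $\kappa<\alpha$, then $\mathbf x^N=\mathbf x$ with probability tending to one.*

Thus, with a budget of $cn$ iterations and $c<\alpha$, the probability of exact recovery tends to one if $c>\kappa$ and to zero if $c<\kappa$. If $\nu>0$, no budget suffices. For sparse signals the transition is explicit.

**Theorem 3.** *Let $\sigma=0$ and $P(X\ne0)=\varepsilon$. Suppose that, given $X\neq0$, $X$ has the law of a fixed variable $X_0$. Put*
$$\Lambda=\max_{t>0}\,t^{-2}E[X_0^2;|X_0|\le t].$$
*Fix $\lambda>0$ and let $\varepsilon\to0$.*

1. *If $\lambda>\Lambda$ and $\alpha\ge2\lambda\varepsilon\log(1/\varepsilon)$, then $\kappa=(1+o(1))\varepsilon<\alpha$.*
2. *If $\lambda<\Lambda$ and $\alpha\le2\lambda\varepsilon\log(1/\varepsilon)$, then $\nu>0$ for small $\varepsilon$.*

In the same limit, $\ell_1$ minimization needs $\alpha\sim2\varepsilon\log(1/\varepsilon)$ [8]. Since $\Lambda<1$ unless $|X_0|$ is constant, OLS needs fewer samples for every other amplitude law. For example, $\Lambda=5/8$ when $X_0$ is uniform on $\{\pm1,\pm2\}$. Fletcher and Rangan [12] asked for such a quantification of the benefit of dynamic range. Signal-dependent thresholds on this scale for message passing appear in [16].

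Section II collects identities and lemmas. Section III proves the theorems, with the longer arguments placed in the appendices. Section IV discusses what remains open.

## II. Preliminaries

We write w.h.p. for "with probability tending to one". The constants $c,C>0$ do not depend on $n$ and may change from line to line.

Put $\xi_i=\sqrt nA_i$ and $Z_i(h)=\langle\xi_i,h\rangle$. Rows are indexed by $\mu$, and $e_\mu$ is a coordinate vector of $\mathbb R^m$. The *type* of column $i$ is $x_i$. The column is *live* at step $k$ if $i\notin T^k$. Define
$$v_a=\frac1n\sum_{i:x_i=a}\xi_i,\qquad v_*=\frac{w}{\sqrt n}.$$
We regard $*$ as an extra type with value $\sigma$, weight $\pi_*=1$ and no columns. Then $y/\sqrt n=\sum_{a\in\mathcal X}av_a+\sigma v_*$.

### A. Observations

Let $\Pi_k$ project onto the orthogonal complement of $\operatorname{span}(y,A_{T^k})$, and put
$$q_k=\sqrt n\,r^k/\|r^k\|^2,\qquad \hat s_k=\|q_k\|^2=n/\|r^k\|^2.$$
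The vector $q_k$ is the only element of that span which is orthogonal to $A_{T^k}$ and satisfies $\langle q_k,y/\sqrt n\rangle=1$. Checking these properties gives the following recursion.

**Proposition 1.** *If $j=t^{k+1}$ and $g=\Pi_k\xi_j\ne0$, then*
$$q_{k+1}=q_k-\frac{Z_j(q_k)}{\|g\|^2}g,\qquad \Pi_{k+1}=\Pi_k-\frac{gg^\top}{\|g\|^2},\qquad \hat s_{k+1}=\hat s_k+\frac{Z_j(q_k)^2}{\|g\|^2}.\tag{4}$$

Hence OLS maximizes $|Z_i(q_k)|/\|\Pi_k\xi_i\|$, while OMP maximizes $|Z_i(q_k)|$. The sequences $q_k$ and $\Pi_kv$ have orthogonal increments, and $\Pi_kq_l=q_{\max(k,l)}-q_k$.

### B. Lemmas

The first lemma is standard. It follows from the Bai–Yin theorem [17], concentration inequalities [18] and union bounds.

**Lemma 1.** *The following hold w.h.p.*

1. *The singular values of $A$ lie in $[c,2]$, and the matrix $(\xi_{\mu i}^2-1)$ has norm at most $C\sqrt n$. Also $\max|\xi_{\mu i}|\le\log n$ and $\max\|A_i\|^2\le2\alpha$.*
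2. *For fixed $p$, $\max_\mu n^{-1}\sum_i|\xi_{\mu i}|^p\le C_p$. For fixed $R$, uniformly over $R$ distinct rows, the empirical law of their entries over the columns of one type converges to the law of $R$ independent copies of $\xi$.*
3. *$\|v_a\|_\infty\to0$ for all types, including $*$, and the Gram matrix of the $v_a$ tends to $\alpha\operatorname{diag}(\pi_a)$.*

Fix $\bar s>s_0$ and a small $\gamma>0$. Let $k^*$ be the first step at which $\hat s_k\ge\bar s$, or $m-k\le\gamma n$, or some type in $\mathcal X$ has at most $\gamma n$ live columns. Let $\mathcal F_k$ be generated by the $v_a$ and the first $k$ selected indices and columns.

A *pair* $(i,l)$ consists of two columns of the same type. Let $\mathbb Q_{il}$ be the law of the two vectors obtained by exchanging their entries in each row independently with probability $1/2$.

Suppose the pair is live at step $k$. The exchanged pair *survives* if both new vectors, placed at positions $i$ and $l$, lose to the selected column in each of the first $k$ steps. Let $\rho_{il}(k)$ be the $\mathbb Q_{il}$-probability of survival, and let $\mathbb Q_{il}^k$ be the law conditioned on survival. Let $\rho_{il}$ be the minimum of $\rho_{il}(k)$ over the steps $k\le k^*$ at which the pair is live.

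**Lemma 2.**

1. *Fix a family of disjoint pairs. Given $\mathcal F_k$ and the unordered entries of each pair in each row, the live pairs are independent with laws $\mathbb Q^k_{il}$.*
2. *$P(\rho_{il}\le t)\le t$.*
3. *For each $k$, let $\mathcal F_k$ determine a list of at most $n^C$ functions $f$ bounded by $n^{1/4}$. W.h.p., uniformly in $k\le k^*$ and $f$,*
$$\sum_{(i,l)}\big(f(\xi_i,\xi_l)-\mathbb Q_{il}^kf\big)=o(n^2),$$
*where the sum runs over the live pairs of one type.*

**Lemma 3.** *For each $\eta_0>0$, with probability at least $1-\eta_0-o(1)$, we have $\sum_{(i,l)}\rho_{il}^{-1/2}\le Cn^2$, and the following hold up to step $k^*$.*

1. *Every live column satisfies $\|\Pi_k\xi_i\|^2=m-k+O(n^{2/3})$. For every live pair, so do the exchanged vectors, outside an event of $\mathbb Q_{il}$-probability $o(1/n)$.*
2. *The selected column satisfies $|Z_j(q_k)|\ge c$, with $c$ independent of $\gamma$ and $\eta_0$.*
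3. *Let $h_k$ be one of the sequences $q_k$, $\Pi_kv_a$ or $\Pi_ke_\mu$. There are numbers $L_i$, with $n^{-1}\sum_iL_i^p\le C_p$ for each fixed $p$, such that while $i$ is live,*
$$|Z_i(h_k)|\le L_i,\qquad |Z_i(h_k-h_{k'})|\le L_i\|h_k-h_{k'}\|^{2/3}\quad(k'\le k).$$

**Lemma 4.** *For each $\eta>0$ there is $\theta>0$ such that, w.h.p., $\|Az\|\ge\theta\|z\|$ for all $z$ with at most $m-\eta n$ nonzero entries.*

*Proof.* See Appendix A for Lemmas 2–4.

## III. Main Analysis

### A. Connection to Existing Analyses

Tropp and Gilbert [11] used the fact that an unselected column outside $T$ does not influence the run. Fletcher and Rangan [12] observed that, for Gaussian matrices, the correlations of such a column form a Brownian motion. These papers, and [13] for OLS, treat runs with no wrong selection and need order $K\log n$ samples.

Conditioned Gaussian laws also appear in the analysis of stagewise OMP with a fixed number of stages [14]. A universality result for the first selections, with respect to the law of appended null columns, is given in [15].

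Two difficulties arise here. First, $y$ depends on the columns in $T$, and for discrete entries it may carry much more information about them than in the Gaussian case. We exchange entries between columns of equal amplitude, which leaves $y$ unchanged. This yields an integration by parts formula, in the spirit of Stein's method [20].

Second, the algorithm might concentrate its residual on a few rows, where no central limit theorem applies. We allow for such rows in the limit and then show that their contribution vanishes.

The limit problem is related to the inverse first-passage problem [22] and to Brownian particles with selection [21]. Here, however, both the drift and the killing rate depend on the boundary. Our uniqueness proof adapts comparison arguments for the obstacle problem [23].

### B. Proof of Theorem 1

Fix $\eta_0$ and a sequence of outcomes on which Lemmas 1–3 hold. By a diagonal argument, Lemma 2 may be assumed for countably many lists at once. It suffices to show that every subsequence has a further subsequence along which the conclusion holds. From now on, probabilities refer to limits of empirical laws.

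Let $k(s)$ be the first $k$ with $\hat s_k-\hat s_0\ge s-s_0$, capped at $k^*$. Write $q(s)=q_{k(s)}$ and $\Pi(s)=\Pi_{k(s)}$. Call $s$ *rational* if $s-s_0$ is rational.

We choose a countable set $M$ of rows, each depending on $n$. The *base* vectors are the $v_a$ and the $e_\mu$ with $\mu\in M$. The *tracked* vectors are the base vectors $v$, together with $q(s)$ and $\Pi(s)v$ for rational $s$. Build $M$ inductively so that, for every tracked vector and every $R$, it contains the row of the $R$-th largest entry in absolute value.

Give column $i$ the lifetime $\tau=\hat s_k$ if $i=t^{k+1}$ with $k<k^*$, and $\tau=\infty$ otherwise. Attach to it the paths
$$Y_s=Z_i(q(s)),\qquad \omega_v(s)=Z_i(\Pi(s)v),$$
stopped at its last live step. By (4) and Lemma 3,
$$c/n\le\hat s_{k+1}-\hat s_k=o(1),\qquad \|(\Pi_k-\Pi_{k'})v\|^2\le C\sqrt{|k-k'|/n}.$$
The stopped paths are therefore tight, with continuous limits and bounded moments. Pass to a subsequence along which the following objects converge.

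- The inner products of tracked vectors converge and define a Hilbert space $\mathcal H$. Let $\mathcal H_s$ be spanned by the base vectors and the vectors tracked up to time $s$. After identifying repeated rows, write $\mathcal H=\ell^2(M)\oplus\mathcal H^0$, with projections $P_M$ and $P^0$.
- For each $a\in\mathcal X$, the empirical law of the lifetimes, stopped paths and values $Z_i(h)$ converges to a law $P_a$. Since $\|A\|\le2$, $Z$ extends to a bounded linear map from $\mathcal H$ to $L^2(P_a)$.
- The sets $\{(\hat s_k,z):k<k^*,\ |z|\ge|Z_{t^{k+1}}(q_k)|\}$ converge in the Kuratowski sense to a closed set $\mathcal C=\{(s,z):|z|\ge\beta(s)\}$. Here $\beta\ge c$ is lower semicontinuous and may be infinite.
- The final time $\hat s_{k^*}$ converges to some $s_1\le\bar s$.

Put $P=\sum_{a\in\mathcal X}\pi_aP_a$ and $F(s)=P(\tau\le s)$. Then $F$ is Lipschitz, and $(\tau,Y_\tau)\in\mathcal C$ when $\tau<\infty$. Write $E^s[\,\cdot\,]=E[\,\cdot\,/(\alpha-F(\tau));\tau\le s]$. Summing (4) gives, for $s\le s_1$ and base vectors $v,v'$,
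$$s-s_0=E^s[Y_\tau^2],\tag{5}$$
$$\langle q(s)-q(s_0),v\rangle=-E^s[Y_\tau\omega_v(\tau)],\tag{6}$$
$$\langle(\Pi(s)-\Pi(s_0))v,v'\rangle=-E^s[\omega_v(\tau)\omega_{v'}(\tau)].\tag{7}$$
Selected columns are orthogonal to $h=q(s)$ and to $h=\Pi(s)v$. For these $h$ and $a\in\mathcal X$,
$$\langle v_a,h\rangle=\pi_aE_a[Z(h);\tau>s].\tag{8}$$

**Proposition 2.** *For each $a\in\mathcal X$ there is $\theta_a\in\mathcal H^0$ such that the lifetime and stopped paths under $P_a$ have the same law as in the model*
$$Z(h)=\sum_{\mu\in M}\xi_\mu\langle h,e_\mu\rangle+W(P^0h)+\langle\theta_a,h\rangle.\tag{9}$$
*Here the $\xi_\mu$ are i.i.d. copies of $\xi$, $W$ is an independent isonormal Gaussian process, and $\tau$ is the first time $(s,Y_s)$ hits $\mathcal C$.*

**Proposition 3.** *For $s\le s_1$, the vectors $q(s)$ and $\Pi(s)v_a$ lie in $\mathcal H^0$.*

**Proposition 4.** *For $s\le s_1$, $\langle\theta_a,q(s)\rangle=aH(s)$ for a function $H$ that satisfies (3). With $V(s)=\sigma^2+E[X^2;\tau>s]$,*
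$$H(s_0)=1/V(s_0),\qquad V(s)\,dH(s)=E[XY_\tau;\tau\in ds].\tag{10}$$

Call $(\beta,H)$ a *weak solution* on $[s_0,\bar s]$ if $\beta\ge c$ is lower semicontinuous, $H$ and $F$ are Lipschitz, $F(s_0)=0$, $F(\bar s)<\alpha$, and (3) and (5) hold for $Y=B+HX$.

**Proposition 5.** *A pair is a weak solution if and only if it solves (2) and (3) on $[s_0,\bar s]$. There is at most one such pair.*

*Proof.* See Appendices B–E for Propositions 2–5.

By Propositions 2–4, the limit is a weak solution on $[s_0,s_1]$. It remains to show that $s_1=\bar s$.

We have $V\ge\sigma^2$. If $\sigma=0$, then $\|r^k\|\le2\|\mathbf x_{T\setminus T^k}\|$ gives $V(s)\ge1/(4s)$. Since $|Y_\tau|\ge c$, equations (5) and (10) bound $|H'|$ above and $\alpha-F$ below, independently of $\gamma$. As $\beta\ge c$, the survival probability of each type also has a positive lower bound independent of $\gamma$. For small $\gamma$, the only possible reason for stopping at $k^*$ is therefore $s_1=\bar s$.

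Proposition 5 now identifies every subsequential limit. Since $\bar s$ is arbitrary, the solution exists for all times. Finally, $k(s)/n\to F(s)$ and $F$ is strictly increasing, which gives the stated limits. ∎

### C. Proof of Theorem 2

We have $N\le m$, and Theorem 1 gives $N\ge nF(s)-o(n)$ for every $s$. If $\kappa=\alpha$, at most $(\alpha-F(s))n+o(n)$ selections follow time $s$. Letting $s\to\infty$ proves both limits.

Suppose $\kappa<\alpha$, and put $\eta=(\alpha-\kappa)/4$. For a Gaussian matrix and a fixed set $S$,
$$\|P_S^\perp y\|^2\overset{d}{=}\frac{\|\mathbf x_{T\setminus S}\|^2}{n}\chi^2_{m-|S|},\qquad P(\chi_d^2\le\theta d)\le(\theta e^{1-\theta})^{d/2}\quad(\theta<1).\tag{11}$$
A union bound gives $\|P_S^\perp y\|^2\ge c\|\mathbf x_{T\setminus S}\|^2$ for all $|S|\le m-\eta n$, w.h.p. Applying Theorem 1 to the Gaussian matrix yields $V(s)\le C/s$. In particular, $\nu=0$.

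Return to a general matrix, and let $x_{\min}$ be the smallest nonzero magnitude in $\mathcal X$. If $r^k\ne0$ and $\|r^k\|^2\ge\theta\|\mathbf x_{T\setminus T^k}\|^2$, then
$$\max_i|\langle A_i,r^k\rangle|\ge\|r^k\|^2/\|\mathbf x_{T\setminus T^k}\|_1\ge\theta x_{\min}.$$
For both algorithms it follows that
$$\|r^{k+1}\|^2\le\|r^k\|^2-\theta^2x_{\min}^2/(2\alpha).\tag{12}$$

Take $s$ large and $k_0=\lfloor nF(s)\rfloor$. W.h.p., $|T\setminus T^{k_0}|\le\eta n$. For $k_0\le k\le k_0+\eta n$, Lemma 4 applies to $\mathbf x-\mathbf x^k$, so (12) holds with $\theta$ independent of $s$. Hence $N\le k_0+Cn/s$, and Lemma 4 gives $\mathbf x^N=\mathbf x$. Let $s\to\infty$. ∎

### D. Proof of Theorem 3

The claims concern only (2) and (3), so we may use a Gaussian matrix. Put
$$\ell=\log(1/\varepsilon),\qquad \bar s=s_0e^{\ell^3},\qquad U=\max_{s_0\le s\le\bar s}|B_s|/\sqrt s.$$
The reflection principle on geometric blocks of ratio $1+u^{-2}$ gives
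$$P(U\ge u)\le C\ell^3u^2e^{-u^2/2}\qquad(u\ge1).\tag{13}$$
By Cauchy–Schwarz, $|E[XB_s;\tau>s]|\le\sqrt{Vs\varepsilon}$. Thus (3) implies
$$\big|H\sqrt{V/s}-(sV)^{-1/2}\big|\le\sqrt\varepsilon.\tag{14}$$

*Part 1.* Choose $\theta<1$ with $\theta\lambda>\Lambda$, and then a small $\eta>0$. For small $\varepsilon$, at most $e^{3\eta K\ell}$ sets $S$ have $|S\setminus T|\le2\eta K$. By (11), w.h.p. they all satisfy $\|P_S^\perp y\|^2\ge\theta\alpha\|\mathbf x_{T\setminus S}\|^2$. Hence $1/(sV)\ge\theta\alpha$ as long as
$$P(X=0,\tau\le s)\le\eta\varepsilon.\tag{15}$$

On $\{\tau>s\}$ we have $|HX|\le\beta+|B_s|$. The definition of $\Lambda$ then gives $H^2V\le\varepsilon\Lambda(\beta+\sqrt s)^2$. Together with (14), this yields $\beta^2/s\ge2(1+c)\ell$ while (15) holds.

By (13), the left side of (15) is then $o(\varepsilon)$. By continuity, (15) holds up to $\bar s$. At that time the residual power is $O(\alpha Ke^{-\ell^3})$. Inequality (12), with $\theta\alpha$ in place of $\theta$, ends the run within $O(Ke^{-\ell^3})$ further steps. So $\varepsilon\le\kappa\le(1+2\eta)\varepsilon$.

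*Part 2.* Choose $t$ and $\lambda'>\lambda$ with $E[X_0^2;|X_0|\le t]>\lambda't^2$. For small $\eta$, we have $V\ge\varepsilon\lambda't^2$ as long as
$$P(0<|X|\le t,\tau\le s)\le\eta\varepsilon.\tag{16}$$
The limit of $\|A_T\|$ gives $(sV)^{-1/2}\le\sqrt\alpha+\sqrt\varepsilon$. So (14) gives $|H|t/\sqrt s\le(1-2c)\sqrt{2\ell}$ while (16) holds.

On the other hand, $(1-\varepsilon)P(|B_s|\ge\beta)\le\alpha$ forces $\beta/\sqrt s\ge(1-c)\sqrt{2\ell}$. A path with $|X|\le t$ can therefore be killed only if $U\ge c\sqrt{2\ell}$. By (13) and continuity, (16) holds up to $\bar s$. Hence $P(X\ne0,\tau>\bar s)\ge c\varepsilon$.

By (2) and (13),
$$(\alpha-F(\bar s))\ell^3\le E[Y_\tau^2/\tau;\tau\le\bar s]\le E[(U+C\sqrt\ell)^2;\tau\le\bar s]\le C\varepsilon\ell^2.$$
Only mass $o(\varepsilon)$ is killed after $\bar s$, so $\nu>0$. ∎

## IV. Discussions

We have shown that the limiting behavior of OLS and OMP is the same for all i.i.d. sub-Gaussian sampling matrices. Three questions remain.

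Firstly, the alphabet may be any finite set, but the exchange in Lemma 2 needs exactly equal amplitudes. Signals with continuously distributed amplitudes are not covered.

Secondly, Theorem 2 determines whether recovery occurs within any fixed fraction of $m$ iterations, other than the critical fraction. If all $m$ iterations are allowed, it leaves exact recovery undecided in the borderline case $\kappa=\alpha$, $\nu=0$. We have also not proved that the region $\{\kappa<\alpha\}$ is monotone in $\alpha$, although Theorem 3 confines its boundary to a narrow band for small $\varepsilon$.

Finally, the proof uses independent entries. Structured matrices, such as partial Fourier matrices, would need a different argument and may have a different limit.

## Appendix A. Proofs of Lemmas 2–4

*Lemma 2.* Exchanges preserve the law of $A$ and every $v_a$, and hence $y$. Exchanges within live pairs preserve the first $k$ steps exactly when each exchanged pair survives. Given $\mathcal F_k$, this is a separate condition on each pair, which proves part 1.

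For part 2, condition on everything except the order of the entries of $(i,l)$ in each row. This determines the run in which $i$ and $l$ are barred from selection. That run agrees with the true run while the pair is live. Its survival events decrease in $k$, and $\rho_{il}\le t$ requires the first of them with probability at most $t$ to occur.

For part 3, split the pairs into at most $2n$ families of disjoint pairs. By part 1 and Hoeffding's inequality, the sum over one family exceeds $n^{7/8}$ in absolute value with probability at most $2e^{-cn^{1/4}}$. Take a union bound. ∎

*Lemma 3.* Lemma 2 gives $E\rho_{il}^{-1/2}\le2$, and the first claim follows from Markov's inequality. Also, w.h.p. all $\rho_{il}\ge n^{-3}$, so that $\mathbb Q_{il}^k\le n^3\mathbb Q_{il}$.

Put $\delta_\mu=|\xi_{\mu i}-\xi_{\mu l}|$. Under $\mathbb Q_{il}$ the two vectors are $(\xi_i+\xi_l\pm\Delta)/2$, where $\Delta$ has entries $\pm\delta_\mu$ with independent signs. By the Hanson–Wright and Hoeffding inequalities [18], the following hold outside probability $e^{-n^{1/4}}$:

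- The squared norms of their projections by $\Pi_k$ are within $n^{2/3}$ of a common mean.
- $\|\Pi_k\Delta\|^2$ is within $n^{2/3}$ of $\sum_\mu(\Pi_k)_{\mu\mu}\delta_\mu^2$.

By Lemma 2, both statements hold w.h.p. for all actual live pairs. The first shows that $\|\Pi_k\xi_i\|^2$ is constant, up to $O(n^{2/3})$, over the live columns of one type.

Average the second over the live pairs of that type. By Lemma 1, the average live column and the average of the vectors $(\xi_{\mu i}^2-1)_\mu$ have bounded norms. So the common value is $\operatorname{tr}\Pi_k+O(n^{2/3})$, which proves part 1. Part 2 follows from part 1 and $\sum_iZ_i(q_k)^2\ge cn\hat s_k$.

For part 3, let $h$ be a unit vector proportional to $h_k$ or $h_k-h_{k'}$. There are polynomially many choices. Hölder's and Khintchine's inequalities give
$$\mathbb Q_{il}^k|\langle\Delta,h\rangle|^p\le C_p\,\rho_{il}^{-1/4}\Big(\sum_\mu\delta_\mu^2h_\mu^2\Big)^{p/2}.$$
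The average of the right side over pairs is bounded, by Cauchy–Schwarz, Jensen's inequality and Lemma 1.

The event $|\langle\Delta,h\rangle|>\log^2n$ has superpolynomially small probability, so we may truncate and apply Lemma 2(3). This bounds the average of $|Z_i(h)-Z_l(h)|^p$ over live pairs. The average of $Z_l(h)$ over the live columns of one type is bounded because $\|A\|\le2$. Therefore
$$\frac1n\sum_{i\notin T^k}|Z_i(h)|^p\le C_p.$$

Since $h_k$ has orthogonal increments, $\|h_k-h_{k'}\|^2$ is additive in time. Kolmogorov's dyadic chaining in this clock proves part 3. The chaining for an interval uses only its subintervals, so it involves only steps at which $i$ is live. ∎

*Lemma 4.* We use the decomposition of the sphere from [19]. The restricted isometry property and $\|A\|\le2$ give $c_0>0$ such that $\|Az\|\ge c_0$ for every unit $z$ within distance $c_0$ of a $c_0n$-sparse vector.

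Any other unit vector has a part of norm at least $c_0$ whose entries are $O(n^{-1/2})$. The Berry–Esseen theorem and independence of the rows give $P(\|Az\|\le3\theta)\le(C\theta)^m$ for large $n$. Those of these vectors with at most $m-\eta n$ nonzero entries have a $\theta$-net of size at most $2^n(C/\theta)^{m-\eta n}$. For small $\theta$, the union bound tends to zero. ∎

## Appendix B. Proof of Proposition 2

Fix a type $a$ and write $E$ for $E_a$.

*Step 1: the law of a live pair.* Fix a rational $s$ and let $k=k(s)$. Apply Lemma 2(3) to a countable determining class of bounded continuous functions of finitely many values $Z_i(h),Z_l(h)$, with $h$ tracked up to time $s$. Each function involves boundedly many rows, so we can list all choices of rows. This covers the rows in $M$, although they depend on the whole run.

For $\eta>0$, consider the measure
$$(\pi_an)^{-2}\sum_{(i,l)\text{ live},\ \rho_{il}(k)\ge\eta}\mathbb Q_{il}/\rho_{il}(k).$$
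Record the values $Z,Z'$ of the two exchanged vectors, their paths $Y,Y'$ up to time $s$, and the survival indicator. These are tight, by Lemma 3 and Khintchine's inequality. Let $Q^\eta$ be a limit, taken along a common subsequence for a sequence $\eta\downarrow0$.

The omitted pairs form a fraction at most $C\sqrt\eta$. Hence, as $\eta\downarrow0$, the restriction of $Q^\eta$ to survival increases to the law of two independent $P_a$-samples on $\{\tau,\tau'>s\}$.

We claim that, under $Q^\eta$, the restriction of $(Z-Z')/\sqrt2$ to $\mathcal H_s\cap\mathcal H^0$ is isonormal. We also claim that it is independent of $Z+Z'$ and of all $Z(e_\mu),Z'(e_\mu)$.

Take finitely many tracked vectors and set their entries in the first $R$ rows of $M$ to zero. As $n\to\infty$ and then $R\to\infty$, the resulting vectors $h,h'$ have vanishing sup norm and converge to the projections onto $\mathcal H^0$. By Lemma 1, averaging over all pairs gives
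$$\operatorname{avg}\Big(\sum_\mu\delta_\mu^2h_\mu h'_\mu-2\langle h,h'\rangle\Big)^2+\operatorname{avg}\sum_\mu\delta_\mu^4h_\mu^4\le C\|h\|_\infty^2.$$
Lyapunov's central limit theorem, applied to the signs in the remaining rows, proves both claims.

By Lemma 3(1), survival holds if both paths avoid $\mathcal C$ on $[s_0,s]$. Conversely, survival implies $|Y|,|Y'|\le\beta$ on $[s_0,s)$.

Now $q(s_0)\in\mathcal H^0$ and $\langle q(s_0),q(t)\rangle=s_0$. So, under $Q^\eta$, the path $Y$ contains an independent additive Gaussian constant. The maxima of $\pm Y-\beta$ over a fixed compact interval therefore have no atom at zero. It follows that, under $P_a$, $\tau$ is the first hitting time of $\mathcal C$.

*Step 2: integration by parts.* Let $h\in\mathcal H_s\cap\mathcal H^0$, and let $\partial_h$ be the derivative along the shift $Z\mapsto Z+t\langle h,\cdot\rangle$. Call a bounded function $\Phi$ of $Z|_{\mathcal H_s}$ *admissible* if it is uniformly Lipschitz along this shift and vanishes unless $Y$ avoids $\mathcal C$ on $[s_0,s]$. At $s=s_0$ every pair survives, and the last condition is not needed. Put
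$$\mathcal S(\Phi)=E[Z(h)\Phi-\partial_h\Phi;\tau>s].$$

For admissible $\Phi,\Psi$, apply Gaussian integration by parts under $Q^\eta$ to $(Z-Z')(h)\Phi(Z)\Psi(Z')$. Letting $\eta\downarrow0$ gives
$$\mathcal S(\Phi)E[\Psi;\tau>s]=\mathcal S(\Psi)E[\Phi;\tau>s].$$

Let $\Psi_s$ be an increasing Lipschitz cutoff of the distance between $\mathcal C$ and the graph of $Y$ on $[s_0,s]$, vanishing for small distances. A positive mass survives forever, so the cutoff can be chosen with $E[\Psi_s;\tau>s]\ge c$ for all $s$. Taking $\Psi=\Psi_s$ yields
$$\mathcal S(\Phi)=\theta_s(h)E[\Phi;\tau>s],\tag{B.1}$$
where $\theta_s$ is linear and $|\theta_s(h)|\le C\|h\|$.

Let $\chi$ be a Lipschitz cutoff of the oscillation of $Y$ on $[s,s+\epsilon]$ at a fixed small level. For small $\epsilon$, $\Psi_s\chi$ is admissible at time $s+\epsilon$. By Lemma 3(3), the stopped path reaches a fixed oscillation with probability $O(\epsilon^4)$.

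Comparing (B.1) at the two times gives $\theta_{s+\epsilon}(h)=\theta_s(h)+O(\epsilon^2)$. Thus $\theta_s(h)$ does not depend on $s$. It equals $\langle\theta_a,h\rangle$ for some $\theta_a\in\mathcal H^0$.

*Step 3: identification.* Put $\tilde Z=Z-\langle\theta_a,\cdot\rangle$. Take a grid $t_j$ of mesh $\epsilon$ from $s_0$ to $s$, and let $P_j$ project onto $\mathcal H_{t_j}$. Let $J$ be the first $j$ such that $t_j=s$, or $\tau\le t_j$, or $(t_j,Y_{t_j})$ is within $\eta$ of $\mathcal C$.

Let $h\in\mathcal H^0$ and $g=(P_{j+1}-P_j)h$. Shifts along $g$ do not change $Z|_{\mathcal H_{t_j}}$. For a bounded function $\Phi$ of this restriction, put
$$\psi(u)=E[\Phi e^{\mathrm iu\tilde Z(g)};J>j].$$
Inserting an oscillation cutoff as in Step 2 and applying (B.1) gives
$$\psi'(u)=-u\|g\|^2\psi(u)+O(\epsilon^2)\qquad(0\le u\le1).$$
For $g=P_0h$, the same equation holds exactly, without the indicator, for functions $\Phi$ of the $Z(e_\mu)$. Summing over $j$, we obtain for such $\Phi$
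$$E\big[\Phi\exp\big(\mathrm i\tilde Z(P_Jh)+\tfrac12\|P_Jh\|^2\big)\big]=E\Phi+O(\epsilon).$$

The $Z(e_\mu)$ are i.i.d. copies of $\xi$, by Lemma 1(2). Hence, with an independent isonormal $W$, the process
$$Z^\epsilon(h)=Z(P_Jh)+W(h-P_Jh)+\langle\theta_a,h-P_Jh\rangle$$
converges to (9) in finite-dimensional distributions.

Let $\Phi$ be a bounded continuous function of finitely many values on $\mathcal H_s$. Suppose it vanishes unless the path is at distance at least $2\eta$ from $\mathcal C$ on a coarser grid of mesh $\epsilon'<\eta/2$. Then $\Phi(Z^\epsilon)=\Phi(Z)1_{\{\tau>s\}}$, unless the stopped path oscillates by $\eta/2$ within time $\epsilon'$.

Let $\epsilon$, $\epsilon'$ and $\eta$ tend to zero in this order. This identifies the law of $Z|_{\mathcal H_s}$ on $\{\tau>s\}$ for every rational $s$. By continuity, it identifies the law of the stopped paths. ∎

## Appendix C. Proof of Proposition 3

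We work in the model (9). Put $u_a(s)=P_M\Pi(s)v_a$. By Lemma 1(3), $P_Mq$ and all $u_a$ vanish at $s_0$. Suppose they vanish up to $s_*$, and let $I=[s_*,s_*+\epsilon]\subset[s_0,s_1]$.

Define an isometry $U:L^2(I)\to\mathcal H$ by $U1_{(s,s']}=q(s')-q(s)$. Let $\lambda$ be the smallest number such that
$$\|P_MU\|\le\lambda,\qquad \|u_a(s)-u_a(s')\|\le\lambda|s-s'|^{1/2}\quad\text{on }I$$
for all types. We show that $\lambda=0$ for small $\epsilon$, uniformly in $s_*$.

Call a process on $I$ *bounded* if its supremum has $L^8$ norm at most $C$, and *small* if this norm is at most $C\lambda$. By Kolmogorov's chaining, it suffices to bound the process at one time and to bound the squared $L^8$ norms of its increments by an additive function of the interval.

Let $e$ be a finitely supported unit vector in $\ell^2(M)$. The processes $\omega_e$ and $\omega_{v_a}$ are bounded. By (5)–(7),
$$\langle U\zeta,e\rangle=-E\Big[\frac{\zeta(\tau)Y_\tau\omega_e(\tau)}{\alpha-F(\tau)};\tau\in I\Big],\qquad \|\zeta\|^2=E\Big[\frac{\zeta(\tau)^2Y_\tau^2}{\alpha-F(\tau)};\tau\in I\Big],\tag{C.1}$$
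$$\langle u_a(s')-u_a(s),e\rangle=-E\Big[\frac{\omega_e(\tau)\omega_{v_a}(\tau)}{\alpha-F(\tau)};s<\tau\le s'\Big].\tag{C.2}$$
Since $F$ is Lipschitz, Hölder's inequality gives $\lambda\le C\epsilon^{1/4}$. Suppose $\lambda>0$. We will gain a factor $\lambda$ in this bound.

Let $\mathcal Q$ be the closed span of $q(s)$ for $s\le s_*+\epsilon$. The restriction of $P_M$ to $\mathcal Q$ has norm at most $\lambda$. So $\mathcal Q$ is the graph of an operator $L:P^0\mathcal Q\to\ell^2(M)$ with $\|L\|\le2\lambda$.

Decompose any $h$ orthogonally as $h_M+g+h^\perp$, with $h_M\in\ell^2(M)$ and $g\in P^0\mathcal Q$. Write $\xi(\cdot)$ for the first term of (9), and put $\bar W(g)=W(g)+\xi(Lg)$. Then
$$Z(h)=\langle\theta_a,h\rangle+\bar W(g)+\xi(h_M-Lg)+W(h^\perp).\tag{C.3}$$
In particular, $Y$ and $\tau$ are functions of $\bar W$.

On $P^0\mathcal Q$, we may construct $W$ from independent isonormal processes $G,W'$ as
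$$W(g)=G(Lg)/(2\lambda)+W'\big((\mathrm{Id}-L^*L/(4\lambda^2))^{1/2}g\big).$$
Then $\bar W$ is measurable with respect to the $\sigma$-field $\mathcal Y$ generated by $W'$ and the independent variables $z_\mu=G(e_\mu)+2\lambda\xi_\mu$.

Bayes' formula, $E\xi=0$ and sub-Gaussianity give
$$|E[\xi_\mu\mid z_\mu]|\le C\lambda(1+|z_\mu|)e^{C\lambda^2z_\mu^2}.$$
These conditional means are independent and centered. For small $\lambda$ it follows that
$$\|E[\xi(h_M)\mid\mathcal Y]\|_8\le C\lambda\|h_M\|.\tag{C.4}$$

Take $h=\Pi(s)e$. Proposition 1 gives $P_{\mathcal Q}h=U(1_{(s,s_*+\epsilon]}U^*e)$. This path has orthogonal increments and norm at most $\lambda$. Moreover,
$$\|g\|\le2\|P_{\mathcal Q}h\|+2\lambda\|h\|,$$
and the same inequality holds for increments. Thus $\bar W(g)$ is small. By (C.3) and (C.4), so is $E_a[\omega_e(s)\mid\mathcal Y]-\langle\theta_a,h\rangle$.

By (8), $\pi_aE_a[\omega_e(s);\tau>s]=\langle u_a(s),e\rangle=O(\lambda)$. Since $P_a(\tau>s)\ge\gamma$, we get $\langle\theta_a,h\rangle=O(\lambda)$. Hence $E[\omega_e(s)\mid\mathcal Y]$ is small under every type. Conditioning on $\mathcal Y$ in (C.1) gives
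$$\|P_MU\|\le C\lambda\epsilon^{1/4}.$$

Next apply (C.3) to $h'=\Pi(s)v_a$, for which $h'_M=u_a(s)$. We examine the contribution of each term to (C.2).

- The first two terms are bounded and $\mathcal Y$-measurable. They multiply the small process $E[\omega_e\mid\mathcal Y]$.
- The term $\xi(u_a-Lg')$ is small. It multiplies the bounded process $\omega_e$.
- The last term is independent of $\mathcal Y$ and the $\xi_\mu$. It contributes
$$\langle h^\perp,h'^\perp\rangle=\langle e,u_a\rangle-\langle h_M,u_a\rangle-\langle g,g'\rangle=O(\lambda).$$

Hölder's inequality now gives $\|u_a(s')-u_a(s)\|\le C\lambda|s'-s|^{3/4}$. Therefore $\lambda\le C\epsilon^{1/4}\lambda$, which is impossible for small $\epsilon$. Finitely many such intervals cover $[s_0,s_1]$. ∎

## Appendix D. Proof of Proposition 4

By Proposition 3, under $P_a$ we have $Y_s=B_s+H_a(s)$. Here $B_s=W(q(s))$ is a Brownian motion, and $H_a(s)=\langle\theta_a,q(s)\rangle$ is absolutely continuous.

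Vectors and matrices in this appendix are indexed by $\mathcal X\cup\{*\}$. Let $\mathbf a$ be the vector of type values and $\mathbf e_a$ a coordinate vector. Put $\pi_a(s)=\pi_aP_a(\tau>s)$ and $\pi_*(s)=1$. Define
$$D=\operatorname{diag}(\pi_a(s)),\qquad V=\mathbf a^\top D\mathbf a,\qquad \Gamma_{ab}=\langle\Pi(s)v_a,v_b\rangle.$$

The vector $\Pi(s)v_b$ is orthogonal to $q(t)$ for $t\le s$. By (8), under $P_a$ the vector $(\omega_{v_b}(s))_b$ is therefore Gaussian with mean $\Gamma\mathbf e_a/\pi_a(s)$ and covariance $\Gamma$, independently of the past of $Y$. Approximating $\tau$ from above extends this statement to time $\tau$.

Equation (7) now shows that $G=\Gamma/(\alpha-F)$ satisfies
$$G'=\sum_a\frac{\pi_a'(s)}{\pi_a(s)^2}\,G\mathbf e_a\mathbf e_a^\top G.$$
Put $R=\mathrm{Id}-D\mathbf a\mathbf a^\top/V$. Differentiation gives $(RD)'=RD'R^\top$, so $RD$ satisfies the same equation. By Lemma 1(3), $G=RD$ at $s_0$. Uniqueness for this ordinary differential equation gives $G=RD$ throughout.

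Define $j_a(s)\,ds=\pi_aE_a[Y_\tau;\tau\in ds]$, and set $j_*=0$ and $H_*=\langle q,v_*\rangle$. Equation (6) becomes
$$\frac{d}{ds}\langle q,v_a\rangle=-(Rj)_a=-j_a+a\,\pi_a(s)\,\mathbf a^\top j/V.$$
By (8) and optional stopping, the same derivative equals $\pi_a(s)H_a'-j_a$. Thus $H_a'=a\,\mathbf a^\top j/V$. Also $H_a(s_0)=a/V(s_0)$, by Lemma 1(3). This proves $H_a=aH$ and (10). Finally, $\langle q,y/\sqrt n\rangle=1$ gives (3). ∎

## Appendix E. Proof of Proposition 5

A solution of (2) and (3) satisfies $1-\alpha\le P(|Y_s|<\beta(s))\le C\beta(s)$. It is therefore a weak solution.

Now take a weak solution. We have $\beta(\tau)\le|Y_\tau|\le\liminf_{t\uparrow\tau}\beta(t)$. The two outer functions differ at only countably many times, so $|Y_\tau|=\beta(\tau)$ almost surely. With $f=F'$, equation (5) gives $\beta^2f=\alpha-F$. Optional stopping in (3) gives (10), and hence $|H'|\le C\beta f$.

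Multiplying $X$ by an independent sign does not change the equations, so assume $X$ is symmetric. Let $\varphi_s$ be the $N(0,s)$ density and put $\phi_a(s,z)=\pi_a\varphi_s(z-aH(s))$. The density of $Y_s$ on $\{X=a,\tau>s\}$ is $p_a=\phi_a-k_a$, where
$$k_a(s,z)=E\big[\varphi_{s-\tau}\big(z-Y_\tau-a(H(s)-H(\tau))\big);X=a,\tau<s\big].\tag{E.1}$$
Since $f$ is bounded, $p_a$ is continuous. It is positive exactly where $|z|<\beta(s)$. There it solves
$$\mathcal Lp_a=-aH'\partial_zp_a,\qquad \mathcal L=\partial_s-\tfrac12\partial_z^2.$$
Differential inequalities below hold in the sense of distributions. Write $|p|=\sum_a|p_a|$ and
$$b(s)=\sqrt{2s_0\log\big(e+1/(s-s_0)\big)}.$$

**Lemma 5.**

1. *$\beta$ is continuous on $(s_0,\bar s]$ and $|\beta-b|\le C$. In particular, (2) holds and $f\asymp b^{-2}$.*
2. *$|\partial_zp_a|\le Cb^{-2}+|\partial_z\phi_a|$.*
3. *For each $z_0>0$, $\partial_z\log p_a\le C-z/s$ on $z_0\le z<\beta(s)$.*

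*Proof.* Part 1. The inequality $P(|Y_s|\ge\beta(s))\le F(s)\le C(s-s_0)$ gives $\beta\ge b-C$.

For $z>0$, put $G(s,z)=2E[Y_s^2;Y_s>z,\tau>s]$. Then $\mathcal LG=\mathcal E-(\alpha-F)1_{\{z<\beta\}}$, where
$$\mathcal E=\sum_a\Big[(4z+2aH'z^2)p_a+\int_z^\infty(2+4aH'z')p_a\,dz'\Big].$$
Put $c_0=\alpha-F(\bar s)$ and consider a rectangle $[s',s]\times[z-\eta,z+\eta]$. Suppose that $\mathcal E\le c_0/2$ on it, and that on its bottom and sides
$$G(t,z')\le\tfrac{c_0}{4}\big(s-t+(z'-z)^2\big).$$
The maximum principle on $\{G>0\}$ then gives $G(s,z)=0$, so $\beta(s)\le z$. We use this twice.

First take $s'=s_0$, $\eta=1$ and $z=b(s)+C$. The hypotheses follow from $p_a\le\phi_a$, which proves the upper bound on $\beta$.

Next take $s'>s_0$ and $z=\beta(s')+2\eta$. Bound $p_a$ by its free evolution from time $s'$. This gives $\beta(s)\le\beta(s')+2\eta$ for small $s-s'>0$, locally uniformly in $s'$.

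Together with lower semicontinuity, this leaves only downward jumps as possible discontinuities. Such a jump would give $\tau$ an atom. So $\beta$ is continuous.

Part 2. Fix $s'$ and $0<h\le1$, and put $\ell=b(s')^{-2}$. Let $\Omega$ be the supremum of $|k_a(s,z')-k_a(s,z)|$ over $s\le s'$ and $|z'-z|=h$. By the maximum principle, we may restrict to points with $p_a(s,z)=0$.

By (E.1), killing during a time interval of length $h^2$ changes the density by at most $C\ell h$. This settles the case $s\le s_0+h^2$. Otherwise, let $\zeta$ be standard normal and put $\hat p(z)=p_a(s-h^2,z-a(H(s)-H(s-h^2)))$. Then
$$E\hat p(z+h\zeta)\le C\ell h,\qquad p_a(s,z')\le E\hat p(z'+h\zeta).$$

On $\{|\zeta|\le1\}$, comparison of Gaussian densities bounds the second expectation by a constant times the first. The complement has probability less than $1/2$. On it, $\hat p(z'+h\zeta)$ exceeds $\hat p(z+h\zeta)$ by at most $\Omega$ plus an increment of $\phi_a$. That increment has mean at most $C\ell h$, because $|z|\ge\beta(s)\ge cb(s')$. Thus $\Omega\le C\ell h+\Omega/2$.

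Part 3. The ratio $p_a/\phi_a$ is the probability that a Brownian bridge, whose mean is affine in $z$, stays in a convex set. It is log-concave in $z$ by Prékopa's theorem [24]. It is at most one, and it is at least $c$ at $z=0$ because $\beta\ge c$ and $H$ is Lipschitz. Its logarithmic derivative is therefore at most $C$ for $z\ge z_0$. ∎

*Uniqueness.* Suppose $(\beta,H)$ and $(\tilde\beta,\tilde H)$ agree up to $s_*\ge s_0$. Let $I=(s_*,s_*+\epsilon]$, $a_+=1+\max|a|$, and
$$d=\sup_I|\beta-\tilde\beta|+8a_+\sup_I|H-\tilde H|,\qquad \eta=d/8.$$
Suppose $d>0$. By Lemma 5, $d\le C$. If $s_*>s_0$, then $b\asymp1$ on $I$ and $d\to0$ as $\epsilon\to0$. Constants may depend on $s_*$, and $o(\cdot)$ refers to $\epsilon\to0$.

*Step 1: comparison of densities.* Use the same $(X,B)$ for both solutions. The density of $Y_s$ on $\{X=a,\tilde\tau>s\}$ is
$$p_a^\circ(s,z)=\tilde p_a\big(s,z+a(\tilde H-H)(s)\big).$$
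On $\{|z|<\beta-d\}$ it solves the same equation as $p_a$. Elsewhere both densities are at most $Cb^{-2}d$, by Lemma 5(2). They agree at time $s_*$.

Their difference is therefore at most $Cb^{-2}d$ times the probability that the diffusion, run backward from $(s,z)$, leaves this region before reaching $s_*$. By Lemma 5(1), the integral of this probability over $|z|\le\beta+d$ is bounded. It is $o(1)$ if $s_*>s_0$. Thus
$$|p-p^\circ|\le Cb^{-2}d,\qquad \Delta(s):=\int|p-p^\circ|\,dz\le Cb^{-2}d,\tag{E.2}$$
and $\Delta=o(d)$ if $s_*>s_0$.

By (3), $HV=1-E[XB_s;\tau>s]$. Together with (2), this gives
$$|H-\tilde H|\le Cb\Delta=o(d),\qquad |f-\tilde f|\le Cfd/b.\tag{E.3}$$

*Step 2: a region near the boundary.* Let $u,u^\circ,\tilde u$ be the integrals of $|p|,|p^\circ|,|\tilde p|$ over $(z,\infty)$. For $z>0$,
$$\mathcal Lu=H'\sum_aap_a-\tfrac12f1_{\{z<\beta\}},$$
and likewise for $\tilde u$. For $0<z<\tilde\beta-\eta$, we have $\mathcal Lu^\circ=H'\sum_aap_a^\circ-\tilde f/2$.

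Put $\vartheta=C_1d\,b(s_*+\epsilon)^{-1/4}$, with $C_1$ a large constant. Note that $\vartheta=o(1)$. We choose a curve $z_*(s)$ such that, for small $\epsilon$:

(a) On $z\ge z_*-d$, we have $|\partial_zp|,|\partial_z\tilde p|\le Cb^{-5/4}$ and $a_+|H'||p|\le f/4$.

(b) On $z\ge z_*$, we have $u(s,z)\le(1-2\vartheta)u(s,z-\eta)$.

(c) $\Delta(s)\le\vartheta u(s,z_*(s))$.

Since $\vartheta\le CC_1\eta$, property (b) holds once $|p|/u$ exceeds a large constant on $z\ge z_*-\eta$.

If $s_*>s_0$, take $z_*=\beta(s_*)-\gamma'$ with $\gamma'$ small. Lemma 5 gives $|p|\le C\gamma'$ and $u\le C\gamma'|p|$, which prove (a) and (b). Property (c) follows from $\Delta=o(d)$.

If $s_*=s_0$, take $z_*=\sqrt{3s_0\log b(s)}$. Within bounded distance of $z_*$, the quantities $\phi_a$, $|\partial_z\phi_a|$ and $u$ are all $b^{-3/2+o(1)}$. This proves (a) and (c). Lemma 5(3) gives $|p|/u\ge cz_*\to\infty$, which proves (b).

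*Step 3: the maximum principle.* Let $\psi(s)=Cb(s)^{-2}d^2$. This function is increasing, and for large $C$ it bounds $u^\circ$ on $z\ge\tilde\beta-\eta$. On $z\ge z_*(s)$, define
$$U_1=u^\circ(s,z)-\psi(s)-(1-\vartheta)u(s,z-\eta),$$
$$U_2=\tilde u(s,z+2\eta)-(1-\vartheta)u(s,z-\eta).$$

Where $U_1>0$, we have $z<\tilde\beta-\eta$. Then (a), (E.2) and (E.3) give, for large $C_1$,
$$\mathcal LU_1\le-\vartheta f/4+Cb^{-1/4}fd\le0.$$

Where $U_2>0$ and $U_2>U_1-\psi$, we have $z+2\eta<\tilde\beta$ and
$$\tilde u(s,z+\eta)-\tilde u(s,z+2\eta)\le u^\circ(s,z)-\tilde u(s,z+2\eta)<2\psi.$$
So $|\tilde p|\le Cb^{-2}d$ somewhere in $[z+\eta,z+2\eta]$. By (a) and (E.2), both $|\tilde p|(s,z+2\eta)$ and $|p|(s,z-\eta)$ are at most $Cb^{-5/4}d$. Each drift term in $\mathcal LU_2$ is then at most $Cb^{-1/4}fd$, and again $\mathcal LU_2\le0$.

Hence $\max(U_1,U_2)$ is a subsolution wherever it is positive. By (b), it is at most $\Delta(s)-\vartheta u(s,z-\eta)$. It is therefore nonpositive at $z=z_*$, by (c), and its positive part tends uniformly to zero as $s\downarrow s_*$. It is also nonpositive for large $z$. The maximum principle gives $U_2\le0$.

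Evaluating at $z=\beta+\eta$ yields $\tilde\beta\le\beta+3d/8$. The same holds with the two solutions interchanged. By (E.3), $d\le3d/8+o(d)$, a contradiction. The solutions thus agree beyond $s_*$, and by continuity they agree on all of $[s_0,\bar s]$. ∎
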